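# A short proof of Nikiforov's spectral tree conjecture, for spiders, brooms and all trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Broersma and Wang proved Nikiforov's spectral Erdős–Sós conjecture for all brooms and for a class of spiders. Cioabă, Desai and Tait later proved it for all trees. We give a short proof for all trees, using only greedy embedding, the Perron–Frobenius theorem and the Rayleigh principle. One summation by parts replaces the usual analysis of large and small eigenvector entries. The proof works for $n\ge 256k(2k+3)^4$.

## 1. Introduction

Let $\lambda(G)$ be the largest adjacency eigenvalue of a graph $G$. Let $S_{n,k}$ be the join of a $k$-clique with an independent set of $n-k$ vertices, and let $S_{n,k}^+$ be $S_{n,k}$ with one edge added.

A *spider* is a tree formed by paths, called *legs*, that share one endpoint and are otherwise disjoint. A leg is *odd* if it has an odd number of edges. A *broom* is a path with extra leaves attached to one end. The *colour classes* of a tree are the two sides of its bipartition.

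We prove the following two theorems.

**Theorem 1.** *Let $k\ge2$, and let $T$ be a tree on $t\ge2$ vertices with a colour class of size at most $k$. If $G$ has $n>9kt^2$ vertices and $\lambda(G)\ge\lambda(S_{n,k})$, then $G$ contains $T$. This applies to every spider of order $2k+3$ with at least three odd legs, and to every spider of order $2k+2$ with at least two odd legs.*

**Theorem 2.** *Let $k\ge2$, and let $G$ have $n\ge256k(2k+3)^4$ vertices.*

*(a) If $\lambda(G)\ge\lambda(S_{n,k})$, then $G$ contains every tree of order $2k+2$, unless $G=S_{n,k}$.*

*(b) If $\lambda(G)\ge\lambda(S^+_{n,k})$, then $G$ contains every tree of order $2k+3$, unless $G=S^+_{n,k}$.*

### Previous results

Nikiforov [10] conjectured Theorem 2 for sufficiently large $n$ and proved it for paths. The two main theorems of Liu, Broersma and Wang [9], both for sufficiently large $n$, are the following special cases of our statements.

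- Their Theorem 1.3 is Theorem 1 for spiders of order $2k+3$ with $r\ge3$ odd legs and $s$ legs of length one, under the extra condition $2s-r\ge2$.
- Their Theorem 1.5 is Theorem 2 for brooms.

Their proofs use Nikiforov's path theorem, Turán numbers of linear forests, the connected Turán number of paths, the Erdős–Sós conjecture for three-legged spiders, and a new edge bound for one broom.

Cioabă, Desai and Tait [2] proved the whole conjecture, and theirs is the simplest earlier proof of it that I know. Its main step shows that an extremal graph contains $K_{k,n-k}$. That step uses three weight thresholds, a chain of successively sharper degree and weight estimates, pigeonhole arguments over $k$-sets, and a further spectral estimate on an exceptional set.

Generalisations appear in [1, 3, 6]. For the same step, Desai, Kaul and Kudarzi [3] give an explicit threshold for $n$ of the form $t^{O(k)}$, where $t$ is the order of the tree.

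### What is new

The contribution is the proof and its polynomial threshold. Scale the Perron vector $x$ so that its $k$ largest entries sum to $k$. Summing a greedy edge bound over the level sets of $x$ then gives
$$x_v\le d(v)/n+\varepsilon\qquad\text{for every vertex }v,$$
with $\varepsilon$ small. This one inequality shows both that the $k$ heaviest vertices are adjacent to almost everything and that all other vertices have small weight. Rewiring a single vertex completes the main step. No weight thresholds or pigeonhole arguments are needed. Neither is any cited extremal theorem, including the recently proved Erdős–Sós theorem (see [11]).

The rewiring operation and the tree embeddings in Section 4 come from [2]. The use of row sums in Theorem 1 follows [4, 9]. Summing an edge bound over level sets is a standard device, used for even cycles in [8]. The point here is to combine it with the trivial bound on the top $k$ levels and with the scaling above.

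We do not need the auxiliary edge bound of [9], but the appendix gives a short independent proof of it.

### Notation and standard facts

We write $V$ for the vertex set of $G$, $A$ for its adjacency matrix, and $N(v)$ and $d(v)$ for the neighbourhood and degree of $v$. For $X,Y\subseteq V$, possibly overlapping, $e(X,Y)$ is the number of adjacent ordered pairs in $X\times Y$. For a vector $x$, put $x(Y)=\sum_{v\in Y}x_v$. A graph is *$T$-free* if it has no subgraph isomorphic to $T$.

We use three textbook facts.

- The eigenvalue $\lambda(G)$ has a nonnegative eigenvector.
- It is the maximum of $x^{\mathsf T}Ax/x^{\mathsf T}x$, and every maximiser is an eigenvector for it.
- A proper subgraph of a connected graph has strictly smaller $\lambda$.

The number $\mu=\lambda(S_{n,k})$ satisfies $\mu^2=(k-1)\mu+k(n-k)$. If $k\ge2$ and $n\ge5k$, then $\mu\ge2k$ and so $(k-1)\mu\ge k^2$. Hence
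$$\lambda(S_{n,k}^+)^2\ge\lambda(S_{n,k})^2\ge kn. \tag{1}$$

## 2. A greedy bound, and the proof of Theorem 1

To embed a tree *greedily* is to root it and place its vertices one at a time, each on an unused neighbour of the image of its parent.

**Lemma 3.** *Let $k\ge1$, let $T$ be a tree on $t\ge2$ vertices with a colour class $P$ of size at most $k+1$, and let $G$ be $T$-free.*

*(a) Every nonempty $X\subseteq V$ contains a vertex with fewer than $t$ neighbours in $X$.*

*(b) For all $X,Y\subseteq V$ we have $e(X,Y)\le3t|X|+k|Y|$.*

*Proof.* (a) Otherwise $T$ embeds greedily in $G[X]$.

(b) Consider the bipartite graph between $X$ and $Z=Y\setminus X$. Repeatedly delete a vertex of $X$ of current degree less than $t$, or a vertex of $Z$ of current degree at most $k$.

Suppose the process stops at a nonempty graph. Its degrees are at least $t$ on the $X$ side and at least $k+1$ on the $Z$ side. So $T$ embeds greedily, with $P$ in $X$ and the other class in $Z$, a contradiction.

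Thus every vertex is deleted, and $e(X,Z)\le t|X|+k|Z|$. Deleting vertices one at a time using (a) gives $e(X,X)\le2t|X|$. Add these two bounds. ∎

**Proof of Theorem 1.** Suppose $G$ is $T$-free, and put $\lambda=\lambda(G)$. By Lemma 3(b), with $k-1$ in place of $k$, the row of $A^2-3tA$ indexed by any vertex $v$ has sum
$$e(N(v),V)-3t\,d(v)\le(k-1)n.$$
Multiply by $x_v$, where $x$ is a nonnegative eigenvector for $\lambda$, and sum over $v$. After dividing by $x(V)$ we get
$$\lambda^2-3t\lambda\le(k-1)n.$$
By (1), $n\le\lambda^2/k$. It follows that $\lambda\le3kt$, and hence $n\le9kt^2$, a contradiction.

In a spider with $t$ vertices and $r$ odd legs, the colour class of the centre has size $1+(t-1-r)/2$. For the spiders in the statement this integer is at most $k+\frac12$, and so at most $k$. ∎

## 3. The main step

**Proposition 4.** *Let $k\ge2$, let $T$ be a tree on $t\ge2$ vertices with a colour class of size at most $k+1$, and let $n\ge256kt^4$. Suppose that $G$ maximises $\lambda=\lambda(G)$ among $T$-free graphs on $n$ vertices, and that $\lambda^2\ge kn$. Then $G$ contains $K_{k,n-k}$.*

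*Proof.* Put $\varepsilon=3t/(\lambda-3t)$. Since $16kt^2\le\lambda<n$, we have
$$\frac tn\le\varepsilon\le\frac1{5kt}. \tag{2}$$
Let $x$ be a nonnegative eigenvector for $\lambda$. Label the vertices $1,\dots,n$ so that $x_1\ge\dots\ge x_n$, and put $x_{n+1}=0$. Let $K=\{1,\dots,k\}$, and scale $x$ so that $x(K)=k$.

**Step 1: degree bounds weight.** For every $Y\subseteq V$ and $1\le i\le n$,
$$e(\{1,\dots,i\},Y)\le\min(i,k)\,|Y|+3ti.$$
This is trivial for $i\le k$, and is Lemma 3(b) for $i>k$. Multiply by $x_i-x_{i+1}\ge0$ and sum over $i$. The left side becomes $\sum_j x_j\,|N(j)\cap Y|=\lambda x(Y)$. The right side becomes $x(K)|Y|+3t\,x(V)$. Thus
$$\lambda x(Y)\le k|Y|+3t\,x(V).$$
Taking $Y=V$ gives $3t\,x(V)\le\varepsilon kn$. Taking $Y=N(v)$ then gives $kn\,x_v\le\lambda^2x_v\le k\,d(v)+\varepsilon kn$. That is,
$$x_v\le\frac{d(v)}n+\varepsilon\qquad\text{for all }v\in V. \tag{3}$$

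**Step 2: vertices outside $K$ have small weight.** Let $R$ be the set of vertices adjacent to every vertex of $K$. Summing (3) over $K$ gives
$$n-|R|\le\sum_{u\in K}\bigl(n-d(u)\bigr)\le k\varepsilon n.$$
In particular $|R|\ge n/2\ge t$.

A vertex $v\notin K$ has fewer than $t$ neighbours in $R$. Otherwise $K\cup\{v\}$ is one side of a $K_{k+1,t}$, which contains $T$. Hence $d(v)\le t+k\varepsilon n$. By (2) and (3),
$$x_v\le(k+2)\varepsilon\le2k\varepsilon\quad(v\notin K),\qquad\quad x_u\le1+\varepsilon\quad(u\in K). \tag{4}$$

**Step 3: rewire one vertex.** Suppose that $W=V\setminus(K\cup R)$ is nonempty. By Lemma 3(a), some $v\in W$ has fewer than $t$ neighbours in $W$. It also has fewer than $t$ neighbours in $R$, and at most $k-1$ in $K$. By (4) and (2),
$$\lambda x_v=x(N(v))\le(k-1)(1+\varepsilon)+4kt\varepsilon<k-1+5kt\varepsilon\le k. \tag{5}$$

Form $G'$ by deleting the edges at $v$ and joining $v$ to every vertex of $K$. Then $G'$ is $T$-free. Indeed, a copy of $T$ in $G'$ must use $v$, and so misses some vertex of $R$, since $|R|\ge t$. Replacing $v$ by that vertex would give a copy of $T$ in $G$. By the choice of $G$, it follows that $\lambda(G')\le\lambda$.

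On the other hand, the adjacency matrix $A'$ of $G'$ satisfies
$$x^{\mathsf T}A'x=x^{\mathsf T}Ax+2x_v(k-\lambda x_v)\ge\lambda\,x^{\mathsf T}x.$$
So $\lambda(G')=\lambda$ and $A'x=\lambda x$. At the vertex $v$ this says $k=\lambda x_v$, contrary to (5).

Hence $W$ is empty, and $K$ is completely joined to $V\setminus K$. ∎

## 4. Proof of Theorem 2

Let $T$ be a tree of order $t\in\{2k+2,2k+3\}$, and let $S$ be $S_{n,k}$ or $S^+_{n,k}$ respectively. Let $P,Q$ be the colour classes of $T$, with $|P|\le|Q|$, so that $|P|\le k+1$. Suppose that $G$ is $T$-free and $\lambda(G)\ge\lambda(S)$. We must show that $G=S$.

Let $H$ be any $T$-free graph on $n$ vertices with maximum $\lambda$. By (1) and Proposition 4, $H$ has a $k$-set $K$ completely joined to the set $R$ of all other vertices. Since $H$ is $T$-free, $|P|=k+1$.

If $U$ is an independent $k$-set of $T$, then $T-U$ does not embed in $H[R]$, because we could complete the embedding by sending $U$ to $K$. Isolated vertices of $T-U$ can be ignored, as $|R|\ge t$. There are two cases.

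- **$P$ contains a leaf $p$.** For $U=P\setminus\{p\}$, the forest $T-U$ has exactly one edge. So $H[R]$ has no edges.
- **$P$ contains no leaf.** The $k+1$ degrees in $P$ sum to $t-1\le2k+2$. So they all equal $2$, and $t=2k+3$ and $|Q|=k+2$. If $U$ is $P$ minus one vertex, then $T-U$ has exactly two edges, and they meet. If $U$ is $Q$ minus two leaves, then $T-U$ has exactly two edges, and they are disjoint (otherwise $T$ would have only three vertices). So $H[R]$ has at most one edge.

In both cases $H\subseteq S$. Thus $\lambda(S)\le\lambda(G)\le\lambda(H)\le\lambda(S)$, and we may take $H=G$. Then $G$ is a subgraph of the connected graph $S$ with $\lambda(G)=\lambda(S)$, so $G=S$. ∎

## Appendix. The auxiliary edge bound

Nothing above depends on this appendix. Let $B$ be the broom formed by attaching two new leaves to one end of a path on $2k+1$ vertices. The following is Theorem 1.6 of [9]. Jiang, Liu and Salia [7] later determined the connected Turán numbers of brooms in general.

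**Theorem 5.** *For $k\ge2$ and sufficiently large $n$, every connected $n$-vertex graph $G$ with $e(G)>e(S_{n,k})=kn-k(k+1)/2$ contains $B$.*

We use the Erdős–Gallai theorem [5]: for $j\ge1$, a graph with $m\ge1$ vertices and more than $j(m-1)$ edges has a cycle on at least $2j+1$ vertices. In a connected graph with such a cycle, every vertex starts a path on $2j+1$ vertices. We write $e(C)$ for the number of edges inside a set $C$.

*Proof.* Suppose $G$ is $B$-free. Call a vertex *big* if its degree is at least $2k+2$, and a path *long* if it has at least $2k+1$ vertices. The absence of $B$ gives two facts.

(i) No long path starts at a big vertex.

(ii) No long path ends at a vertex of degree at least $3$ that has only one neighbour on the path.

Some vertex has degree at least $3$. By (ii), applied to shortest paths, every vertex is within distance $2k$ of it. Since $n$ is large, there is therefore a big vertex $z$. By (i) and Erdős–Gallai,
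$$e(C)\le k(|C|-1)\qquad\text{for every nonempty }C\subseteq V. \tag{6}$$

A depth-first search tree rooted at $z$ has depth less than $2k$. So, for large $n$, some vertex $y$ has at least $4^k(k^2+2k+2)$ children. The subtrees rooted at these children are disjoint connected sets whose outside neighbours all lie on the tree path from $z$ to $y$. Hence $k^2+2k+2$ of them have the same nonempty outside neighbourhood $U$. All vertices of $U$ are big.

Fewer than $k^2$ of these sets $C$ meet fewer than $k|C|$ edges, since deleting $k^2$ such sets would leave a set violating (6). We thus obtain $2k+2$ sets, called *pieces*, each satisfying
$$e(C)+e(C,U)\ge k|C|. \tag{7}$$
Any sequence of at most $k$ distinct vertices of $U$ can be linked into a path, by using a different piece between each consecutive pair. Put $s=|U|$.

Suppose $s\ge k$, and take a $k$-set $K\subseteq U$. Since $e(G)>e(S_{n,k})$, the graph $G-K$ has an edge. By connectivity, it has an edge $uv$ with $u$ adjacent to some $w\in K$. Link $K$ into a path ending at $w$, using pieces that avoid $u$ and $v$, and append $u,v$. This contradicts (i).

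So $s<k$, and (7) gives $e(C)\ge(k-s)|C|$ for each piece. Every vertex of $C$ therefore starts a path on $2(k-s)+1$ vertices in $C$. Linking $U$ and finishing in an unused piece gives a path on at least $(2s-1)+2(k-s)+1=2k$ vertices.

Suppose $s\ge2$. By (6) and (7), a piece $C$ has $e(C,U)\ge k>s$. The edges between $C$ and $U$ thus cover at least two vertices on each side, so two of them are disjoint. Use these for the first link, which then contains at least two vertices of $C$. The path becomes long, contrary to (i).

Finally, suppose $U=\{w\}$. We have a path on $2k$ vertices that ends at $w$ and otherwise lies in one piece. By (7), the degrees in another piece $C'$ sum to at least $(2k-1)|C'|$, so some $v\in C'$ has degree at least $3$. Extend the path by a shortest $w$–$v$ path in $G[C'\cup\{w\}]$. This contradicts (ii). ∎

## References

[1] J. Byrne, D. N. Desai and M. Tait, *A general theorem in spectral extremal graph theory*, arXiv:2401.07266.

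[2] S. Cioabă, D. N. Desai and M. Tait, *A spectral Erdős–Sós theorem*, SIAM J. Discrete Math. 37 (2023); arXiv:2206.03339.

[3] D. N. Desai, H. Kaul and B. Kudarzi, *A spectral Turán problem for a fixed tree*, arXiv:2505.14908.

[4] M. N. Ellingham and X. Zha, *The spectral radius of graphs on surfaces*, J. Combin. Theory Ser. B 78 (2000), 45–56.

[5] P. Erdős and T. Gallai, *On maximal paths and circuits of graphs*, Acta Math. Acad. Sci. Hungar. 10 (1959), 337–356.

[6] L. Fang, H. Lin, J. Shu and Z. Zhang, *Spectral extremal results on trees*, Electron. J. Combin. 31 (2024); arXiv:2401.05786.

[7] S. Jiang, H. Liu and N. Salia, *How connectivity affects the extremal number of trees*, arXiv:2303.10400.

[8] P. Kuang, F. Liu, S. Sun, Y. Wang and J. Zeng, *Tight bound for Nikiforov's spectral even-cycle conjecture*, arXiv:2606.06987.

[9] X. Liu, H. Broersma and L. Wang, *On a conjecture of Nikiforov involving a spectral radius condition for a graph to contain all trees*, arXiv:2112.13253.

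[10] V. Nikiforov, *The spectral radius of graphs without paths and cycles of specified length*, Linear Algebra Appl. 432 (2010), 2243–2256.

[11] D. R. Wood, *The Erdős–Sós theorem*, arXiv:2609.17877.
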